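\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\of}{\subseteq}

\title{The modal logic of grounds without the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the modal logic of grounds in ZF, where possibility means truth in some set-forcing ground, is exactly S4, and that there is a single model of ZF validating nothing more. In ZFC the logic is S4.2, by theorems of Hamkins--L\"owe and Usuba. The proof rests on a construction of choiceless models in which every inner model can be identified. For each finite graph, we obtain a model of ZF whose grounds correspond exactly to the independent sets of the graph. In particular, the uniqueness of bedrock fails in ZF: there is a model with exactly three grounds, two of them minimal.
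\end{abstract}

\maketitle

\noindent
Set-theoretic geology is the study of the grounds of the universe, the inner models over which it arises by set forcing~\cite{FHR}. The subject has a natural modality, under which an assertion is possible when it holds in some ground and necessary when it holds in all of them. Hamkins and L\"owe~\cite{HL13} showed that the modal principles valid in ZFC lie between S4 and S4.2, and that they are exactly S4.2 if any two grounds have a common ground. Usuba~\cite{U17} then proved that they do. His theorem settled the modal problem for ZFC. It also showed that a model of ZFC has at most one \emph{bedrock}, or minimal ground, answering a question of Reitz~\cite{Reitz}.

Our aim is to solve these two problems for ZF, where neither the universe nor its grounds need satisfy the axiom of choice. Usuba~\cite{U19} developed geology in this setting, proving that the grounds are uniformly definable whenever choice is forceable and observing that they need not be directed. Chen~\cite{Chen} has recently shown that in general they need not be definable. A failure of directedness can refute the axiom .2, as we recall in section~\ref{S.semantics}, but it does not tell us which logic takes the place of S4.2. As far as we know, neither that logic nor the uniqueness of bedrock has previously been determined in ZF. The difficulty is that both questions concern \emph{all} the grounds of a model, and choiceless grounds are abundant. By a theorem of Grigorieff~\cite[theorem~B]{Grigorieff}, every model $L(X)$ inside a set-forcing extension of $L$ is a ground of that extension.

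We shall show that the modal logic of grounds in ZF is exactly S4 (theorem~\ref{T.S4}), and that a model of ZF can have any prescribed finite number of bedrocks greater than one (corollary~\ref{C.bedrock}). Both facts come from theorem~\ref{T.grounds}, which describes all the grounds of a model built from an arbitrary finite graph. The model has a generic object for each vertex, and a set of these objects can be removed by passing to a ground if and only if the corresponding vertices are independent. After fixing the semantics in section~\ref{S.semantics}, we develop the forcing in section~\ref{S.tools}, classify the inner models and grounds in section~\ref{S.models}, and compute the modal validities in section~\ref{S.modal}.

Several of our methods have well-known ancestors. We build trees from Jensen's diamond principle~\cite{Jensen}. Jech~\cite{Jech} used such constructions to eliminate intermediate forcing extensions, and Fuchs and Hamkins~\cite{FH} used them to obtain controller trees, whose branches make other trees isomorphic. The chain of four amalgamated copies in theorem~\ref{T.degrees} adapts a device from J\'onsson's representation of lattices~\cite{Jonsson} and from the theory of initial segments of degrees~\cite{Lerman,Adamowicz}. Our classification of inner models combines the minimal-rank argument of Vop\v{e}nka and Balcar~\cite{VB} with a continuity argument in the manner of Halpern and L\'evy~\cite{HaLe}. Finally, we retain a sequence of degrees without a sequence of representatives, much as in Feferman's model~\cite{Feferman}.

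\section{The semantics of grounds}\label{S.semantics}

A \emph{ground} of a model $V$ of ZF is a transitive inner model $W$ of ZF such that $V=W[H]$ for some $W$-generic filter $H$ on a partial order in $W$. Every model is a ground of itself, and a ground of a ground is a ground~\cite{Grigorieff}. The grounds of $V$ therefore form a reflexive transitive Kripke model, in which a world accesses its own grounds. A propositional modal assertion is \emph{valid} at $V$ if it is true at $V$ whenever sentences of the language of set theory are substituted for its variables. The \emph{modal logic of grounds in ZF} consists of the assertions valid at every model of ZF.

In all the models we construct, choice is forceable. Their grounds are consequently uniformly definable~\cite{U19}, and the modal operators are first-order expressible. As usual, our forcing constructions can be carried out over any countable model of $\ZFC+V{=}L$, whether or not it is well-founded.

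\begin{theorem}\label{T.lower}
Every assertion of S4 is valid at every model of ZF. The axiom .2, namely $\Diamond\Box p\to\Box\Diamond p$, is not valid at the extension $L[c]$ by a Cohen real.
\end{theorem}

\begin{proof}
The first claim follows from reflexivity and transitivity. For the second, Cohen's model $L(A)$ of $\neg\AC$ is a ground of $L[c]$ by Grigorieff's theorem. Since forcing preserves choice, all grounds of $L(A)$ satisfy $\neg\AC$. But $L$ is also a ground of $L[c]$, and it has no proper grounds. So $L[c]$ satisfies $\Diamond\Box\neg\AC$ and not $\Box\Diamond\neg\AC$.
\end{proof}

For upper bounds we use the labeling method of Hamkins, Leibman and L\"owe \cite{HLL}, which Hamkins and Linnebo~\cite{HLin} applied to general Kripke models. A \emph{labeling} of $V$ by a finite preorder $P$ assigns a node $\lambda(W)\in P$ to each ground $W$ of $V$, subject to two requirements. Each condition $\lambda(W)=w$ is expressed in $W$ by a sentence $\Phi_w$, and the labels of the grounds of $W$ are exactly the nodes $w\geq\lambda(W)$.

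\begin{lemma}\label{L.label}
If $\lambda$ is a labeling of $V$ by $P$, and $\varphi$ fails at $\lambda(V)$ in a Kripke model on $P$, then $\varphi$ is not valid at $V$.
\end{lemma}

\begin{proof}
Substitute for each variable $p$ the disjunction of those $\Phi_w$ for which $p$ holds at $w$. By induction on formulas, an assertion holds at $\lambda(W)$ if and only if its substitution instance holds at $W$.
\end{proof}

\section{Some tools for controlling intermediate models}\label{S.tools}

Fix a finite graph $E$ without loops. We want a generic object $c_e$ for each vertex $e$. For adjacent $e,e'$, we also want pairs of generic objects $u,v$, such that $u$ constructs $c_e$ and $v$ constructs $c_{e'}$, while $u$ and $v$ construct each other in the presence of $c_e$ and $c_{e'}$. The generic extension should have no intermediate models except the evident ones. Any inner model retaining new information about the pair, beyond $c_e$ and $c_{e'}$, will then have to retain one of $c_e$ and $c_{e'}$.

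All the forcing notions below are defined in $L$, and $\omega_1$ always means $\omega_1^L$.

\subsection{Controls and keys}

A \emph{structure} is a set of \emph{controls} and \emph{keys} with the following data.
\begin{itemize}
\item Each control has a type $e\in E$. Each key has a type $(e,e',n)$, where $e,e'$ are adjacent and $n\geq1$.
\item A key of type $(e,e',n)$ has a \emph{parent}, which is a key of type $(e,e',n-1)$ if $n>1$ and a control of type $e$ if $n=1$. The control reached by iterating the parent function is the \emph{base} of the key. A control is its own base.
\item There is a symmetric relation of \emph{links} between keys of types $(e,e',n)$ and $(e',e,n)$. If $n>1$, then linked keys have linked parents. No key is linked to two different keys with the same base.
\end{itemize}
The \emph{product} $u*c$ is the key with base $c$ that is linked to $u$, if there is one, and in that case we say that $u$ and $c$ \emph{interact}. An \emph{algebra} is a structure in which $u*c$ exists whenever $u$ has type $(e,e',n)$ and $c$ has type $e'$. Homomorphisms preserve types, parents and links, and hence products. A subset of a structure is \emph{closed} if it is closed under parents and under all existing products of its elements. A closed subset of an algebra is a \emph{subalgebra}. The uniqueness of products implies that a one-to-one homomorphism from an algebra into a structure is an isomorphism onto a closed subset.

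Suppose that $\Gamma$ is closed in $\Delta$. A function $f$ defined on $\Gamma$ is \emph{safe} for $(\Gamma,\Delta)$ if no element of $\Delta\setminus\Gamma$ interacts with two distinct elements of $\Gamma$ having the same image under $f$. One-to-one functions are always safe.

\begin{lemma}\label{L.attach}
Let $g:\Gamma\to\Theta$ be a homomorphism that is safe for $(\Gamma,\Delta)$. Form the disjoint union $\Theta'$ of $\Theta$ and $\Delta\setminus\Gamma$, and let $\pi:\Delta\to\Theta'$ extend $g$ by the identity. With the parents and links of $\Theta$ and those transported by $\pi$, the set $\Theta'$ is a structure.
\end{lemma}

\begin{proof}
Only the uniqueness of products needs checking. Suppose that $w$ is linked to distinct keys $v_1,v_2$ with the same base $c$. One of these links is not in $\Theta$. Since $\Gamma$ is closed and $g$ is a homomorphism, $w$ or $c$ is then outside $\Theta$, and so neither link is in $\Theta$. Thus $v_i=\pi(u_i*c_i)$, where $\pi(u_i)=w$ and $\pi(c_i)=c$, and $(u_1,c_1)\neq(u_2,c_2)$. If $w\notin\Theta$, then $u_1=u_2$ lies outside $\Gamma$ and interacts with the distinct elements $c_1,c_2$, which $g$ identifies. If $c\notin\Theta$, the same holds with the keys and controls exchanged. Either case contradicts safety.
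\end{proof}

\subsection{A system of trees}

We shall construct countable algebras $M_\alpha$ for $\alpha<\omega_1$, together with commuting \emph{restriction} homomorphisms $M_\gamma\to M_\beta$ for $\beta<\gamma$. A \emph{branch} is a sequence $\langle m_\alpha\mid\alpha<\omega_1\rangle$ of elements $m_\alpha\in M_\alpha$ that cohere under restriction.

For a finite structure $\Delta$, let $T_\Delta$ be the tree whose nodes on level $\alpha$ are the homomorphisms $\Delta\to M_\alpha$. A node $g$ \emph{lifts} $f$, or lies \emph{above} $f$, if $f$ is $g$ itself or is obtained by composing $g$ with a restriction map. We take the universes of finite structures to be subsets of $\omega$, so that there are only countably many of them. A \emph{dense family} $D$ specifies a dense upward-closed set $D_\Delta\of T_\Delta$ for every finite $\Delta$. A homomorphism $h:\Theta\to M_\delta$ \emph{factors through} a node $j:\Delta\to M_\delta$ if $h=j\circ i$ for some homomorphism $i:\Theta\to\Delta$.

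\begin{theorem}\label{T.system}
In $L$ there is such a system, in which $M_0$ has exactly one element of each type, with the following properties.
\begin{enumerate}
\item[(A)] Suppose that $\Gamma$ is closed in a finite structure $\Delta$, that $f\in T_\Delta$ is safe for $(\Gamma,\Delta)$, and that $g\in T_\Gamma$ lifts $f\res\Gamma$ to a higher level. Then $g$ extends to a lift of $f$. The extension can be chosen to be one-to-one on $\Delta\setminus\Gamma$ and to omit there any given finite set of values.
\item[(B)] For every sequence $\langle D^\xi\mid\xi<\omega_1\rangle$ of dense families, there are stationarily many $\delta$ such that, for every $\xi<\delta$, every homomorphism from a finite structure into $M_\delta$ factors through a lift of some node of $D^\xi$ of level less than $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M_0$ have one element of each type and all possible links. Fix a diamond sequence $\langle A_\gamma\mid\gamma<\omega_1\rangle$ that guesses subsets of $L_{\omega_1}$. Suppose that the system has been built below $\gamma>0$ and satisfies (A) there.

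We obtain $M_\gamma$ as the union of an increasing sequence of finite structures $\Delta_n$, with universes contained in $\omega$, beginning with the empty structure. Along the way we choose homomorphisms $f_n:\Delta_n\to M_{\beta_n}$, where $\beta_n<\gamma$, such that $f_{n+1}\res\Delta_n$ lifts $f_n$. If $\gamma$ is a successor, every $\beta_n$ is its predecessor. If $\gamma$ is a limit, we make the $\beta_n$ cofinal in $\gamma$, using (A) with $\Gamma=\emptyset$ to raise the level. The maps $f_n$ then determine the restriction homomorphisms from $M_\gamma$. There are three kinds of tasks, countably many in all, and we attend to each task infinitely often.

First, we supply products. Suppose that $u,c\in\Delta_n$ have suitable types and $u*c$ is undefined. Suppose also that the parent $u'$ of $u$ is a control or that $u'*c$ is defined. Add a new key linked to $u$, with parent $c$ or $u'*c$ respectively, and send it to $f_n(u)*f_n(c)$. These steps ensure that $M_\gamma$ is an algebra.

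Second, we supply lifts. Suppose that $f:\Delta\to M_\beta$ is safe for $(\Gamma,\Delta)$, where $\beta\leq\beta_n$, and that $g:\Gamma\to\Delta_n$ is a homomorphism for which $f_n\circ g$ lifts $f\res\Gamma$. By the induction hypothesis, or trivially if $\beta=\beta_n$, the map $f_n\circ g$ extends to a lift $f':\Delta\to M_{\beta_n}$ of $f$. Elements identified by $g$ are identified by $f$, so $g$ is safe. Use lemma~\ref{L.attach} to attach a new copy of $\Delta\setminus\Gamma$ to $\Delta_n$ along $g$, and extend $f_n$ to the copy by $f'$. Every homomorphism of a finite structure into $M_\gamma$ is a homomorphism into $\Delta_n$ for all large $n$. So these steps establish (A) at level $\gamma$, the last clause holding because we keep adding new copies.

Third, suppose that $\gamma$ is a limit and that $A_\gamma$ codes a sequence $\langle D^\xi\mid\xi<\gamma\rangle$ of families dense in the trees below level $\gamma$. For each $\xi<\gamma$, we have the task of lifting $f_n$ to a member of $D^\xi_{\Delta_n}$. Every homomorphism of a finite structure into $M_\gamma$ factors through the inclusion of $\Delta_n$ for all large $n$. For infinitely many $n$, this inclusion lifts a member of $D^\xi$.

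This completes the construction. Given a sequence as in (B), its restriction below $\delta$ consists of dense families for a club of $\delta$, and $A_\delta$ codes that restriction for stationarily many $\delta$. So (B) holds.
\end{proof}

We fix the $L$-least such system. Note that by (A), every node has one-to-one lifts on all higher levels. If $a$ is a finite algebra, then forcing with $T_a$ adds distinct branches $b_i$ for $i\in a$, and we identify the generic with $b=\langle b_i\mid i\in a\rangle$. If $a'$ is a subalgebra, then $b\res a'$ is generic for $T_{a'}$, since (A) shows that restriction to $a'$ is a projection on the one-to-one nodes.

\subsection{Perfect-set forcing}

For the modal application we shall also need infinitely many minimal generic reals that can be told apart. For $k\geq2$, let $\Sa_k$ be $k$-ary Sacks forcing. Its conditions are the perfect trees $q\of k^{<\omega}$ in which every node has either one or $k$ immediate successors. Newelski and Ros\l anowski~\cite{NR} proved that $\Sa_k$ has the \emph{$k$-localization property}: every element of $\omega^\omega$ in the extension is a branch of a ground-model tree in which each node has at most $k$ immediate successors. By density, an $\Sa_l$-generic real with $l>k$ is a branch of no such tree. It follows that
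\begin{equation}\label{E.tags}
\text{if $z,z'$ are $L$-generic for $\Sa_k,\Sa_l$ and $L[z]=L[z']$, then $k=l$.}
\end{equation}

For a finite set $K$ of indices, let $\Sa_K=\prod_{k\in K}\Sa_k$. An \emph{address} of length $n$ is an element $\sigma\in\prod_{k\in K}k^n$. The \emph{cell} $q/\sigma$ is obtained by following $\sigma_k$ through the first $n$ splitting nodes of $q_k$, for each $k$. Write $q'\leq_n q$ if $q'/\sigma\leq q/\sigma$ for all addresses of length $n$.

We use the standard fusion facts. Any one cell can be replaced by a stronger condition, producing some $q'\leq_n q$. Two cells $q/\sigma$ and $q/\tau$ can be replaced simultaneously, provided that the replacements agree on all coordinates $k$ with $\sigma_k=\tau_k$. And a sequence with $q_{n+1}\leq_n q_n$ has a \emph{fusion} $q$, with $q\leq_n q_n$ for all $n$.

\begin{lemma}\label{L.minimal}
Let $N$ be $L$ or a forcing extension of $L$ with no new $\omega$-sequences of ordinals. Suppose that $z$ is $N$-generic for $\Sa_K$ and $k\in K$. If $y\in N[z]$ is a set of ordinals not in $N[z\res(K\setminus\{k\})]$, then $z_k\in L[y]$.
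\end{lemma}

\begin{proof}
Work in $N$, below a condition forcing the hypothesis about $\dot y$. Consider two cells $q/\sigma$ and $q/\tau$ with $\sigma_k\neq\tau_k$, and let $A=\{l\mid\sigma_l=\tau_l\}$. There are $r^0,r^1\leq q/\sigma$ that agree on $A$ and decide some statement $\xi\in\dot y$ oppositely. For otherwise, below $q/\sigma$, the set $y$ would consist of those $\xi$ forced into it by a condition $r\leq q/\sigma$ with $r\res A$ in the generic, and so would belong to $N[z\res A]$. Choose $r\leq q/\tau$ deciding $\xi\in\dot y$, with $r\res A\leq r^0\res A$. Take the $r^i$ that decides it oppositely, and strengthen its $A$-part to $r\res A$. We may now replace the two cells by these two conditions.

By fusion, we obtain a condition $q$ such that any two cells $q/\sigma$ and $q/\tau$ of the same length with $\sigma_k\neq\tau_k$ decide some statement $\xi_{\sigma\tau}\in\dot y$ oppositely. The condition $q$, the ordinals $\xi_{\sigma\tau}$ and the decisions form a countable table, which is therefore in $L$. Suppose that $q$ is in the generic. Any cell whose entries in the table are all correct about $y$ has the same $k$th address coordinate as the cell of that length containing $z$. So $z_k$ can be computed from the table and $y$.
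\end{proof}

In particular, every nonconstructible real in an $\Sa_k$-extension of $L$ generates that extension. The next lemma shows that the genericity of our system survives these reals. Its proof is an instance of strong properness in the sense of Shelah~\cite[chapter~IX]{Shelah}. Call $\delta$ \emph{good} for a dense family $D$ if every homomorphism from a finite structure into $M_\delta$ factors through a member of $D$.

\begin{lemma}\label{L.good}
If $z$ is $L$-generic for $\Sa_K$, then every dense family in $L[z]$ has unboundedly many good ordinals $\delta<\omega_1$.
\end{lemma}

\begin{proof}
Work in $L$. Suppose that $q_0$ forces $\dot D$ to be a dense family, and let $\alpha<\omega_1$. For $r\leq q_0$, let $D^r$ consist of the nodes that some extension of $r$ forces into $\dot D$. This is a dense family. Enumerate the conditions below $q_0$ as $\langle r_\xi\mid\xi<\omega_1\rangle$. Choose a countable $N\prec H_\theta$, for large $\theta$, containing all these objects and such that $\delta=N\cap\omega_1$ is as in (B) for $\langle D^{r_\xi}\mid\xi<\omega_1\rangle$. Note that $\delta>\alpha$.

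Let $h$ be a homomorphism from a finite structure into $M_\delta$, and let $r\leq q_0$ be in $N$. Then $h$ factors through a lift of a node of $D^r$ below level $\delta$. That node is in $N$, so some $r'\leq r$ in $N$ forces it into $\dot D$. Thus $r'$ forces that $h$ factors through a member of $\dot D$.

Enumerate these homomorphisms as $h_n$. Treating one cell at a time, choose $q_{n+1}\leq_n q_n$ in $N$, all of whose cells of length $n$ force that $h_n$ factors through a member of $\dot D$. The fusion forces that $\delta$ is good.
\end{proof}

\subsection{The intermediate models}

We can now show that the extension has only the intended intermediate models.

\begin{theorem}\label{T.degrees}
Let $a$ be a finite algebra, let $K$ be finite, and let $(b,z)$ be $L$-generic for $T_a\times\Sa_K$.
\begin{enumerate}
\item $L[b]$ has no new $\omega$-sequences of ordinals.
\item The only branches in $L[b,z]$ are the $b_i$ for $i\in a$.
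\item For every set of ordinals $y\in L[b,z]$, there are a subalgebra $a'\of a$ and a set $K'\of K$ with $L[y]=L[b\res a',z\res K']$.
\end{enumerate}
\end{theorem}

\begin{proof}
We view $T_a$ as a forcing notion in $N=L[z]$, and work above a one-to-one node $r\in T_a$. Nodes of the other trees are understood to have level at least that of $r$. Given $f\in T_\Delta$, call a homomorphism $s:a\to\Delta$ \emph{relevant} if $f\circ s$ lies above $r$. There are finitely many relevant maps, and they do not change when $f$ is lifted. If $s$ is relevant, then $s[a]$ is a closed copy of $a$ on which $f$ is one-to-one. So (A) gives
\begin{equation}\label{E.lift}
\text{every lift of $f\circ s$ has the form $g\circ s$ for some lift $g$ of $f$.}
\end{equation}

For statement 1 we may assume $K=\emptyset$. Given a dense open $U\of T_a$, let $D_\Delta$ consist of the $f$ such that $f\circ s\in U$ for all relevant $s$. This is a dense family by \eqref{E.lift}. If $\delta$ is good for it and exceeds the level of $r$, then every node above $r$ on level $\delta$ is in $U$. Hence any countably many dense open sets contain all the nodes above $r$ on some one level, and statement 1 follows.

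For statement 2, suppose that $r$ forces $\dot d$ to be a branch different from every $b_i$. Let $D_\Delta$ consist of the nodes $f$, of level $\alpha$ say, such that $f\circ s$ forces $\dot d(\alpha)\neq f(m)$ for all relevant $s$ and all $m\in\Delta$. This set is upward closed. To prove it dense, we may treat one pair $s,m$ at a time. If $m=s(i)$, use \eqref{E.lift} to force $\dot d$ to differ from $b_i$ at or below the level reached. If $m\notin s[a]$, choose a proper lift $t$ of $f\circ s$ deciding $\dot d(\alpha+1)$. By (A), we can lift $f$ to level $\alpha+1$, following $t$ on $s[a]$ and giving $m$ a value other than the one decided. Then use \eqref{E.lift} to lift it to the level of $t$, still following $t$.

Now let $\delta$ be good and above the level of $r$, and let $h$ be a node above $r$ on level $\delta$. For any $m\in M_\delta$, apply goodness to the disjoint union of $a$ with the structure consisting of $m$ and its ancestors. We find that $h$ forces $\dot d(\delta)\neq m$. This holds for every $m$, which is absurd.

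For statement 3, choose $(a',K')$ minimal with $y\in L[b\res a',z\res K']$. We may assume that this pair is $(a,K)$. By statement 1 and lemma~\ref{L.minimal}, applied over $L[b]$, we have $z\in L[y]$. It remains to prove that $b\in N[y]$. Choose $r$ in the generic forcing that $\dot y\notin N[b\res a']$ for every proper subalgebra $a'$. Say that two nodes on the same level \emph{disagree} if they decide some statement $\xi\in\dot y$ oppositely.

We observe first that above any $r'$ above $r$, and for any proper subalgebra $a'$, there are two disagreeing nodes that coincide on $a'$. Suppose not, and consider a generic $b$ through $r'$. Then $y$ is the set of $\xi$ forced into $\dot y$ by some node $t$ above $r'$ for which $b\res a'$ passes through $t\res a'$. Indeed, if a node $t'$ of the generic, of higher level than such a $t$, forced $\xi\notin\dot y$, then (A) would give a lift of $t$ coinciding with $t'$ on $a'$ and disagreeing with it. So $y\in N[b\res a']$, contrary to the choice of $r$.

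Let $D_\Delta$ consist of the $f$ such that $f\circ s$ and $f\circ t$ disagree for any two distinct relevant maps $s,t$. This set is upward closed, and the main point is that it is dense. Fix $f$ and distinct relevant $s,t$, and let $a'=\{i\mid s(i)=t(i)\}$, a proper subalgebra. Since $f\circ s$ and $f\circ t$ both lift the one-to-one node $r$, we have $s[a]\cap t[a]=s[a']$.

Using lemma~\ref{L.attach}, form a structure $\Delta^*$ from four copies of $\Delta$. Glue the first to the second along $t[a]$, the second to the third along $s[a]$, and the third to the fourth along $t[a]$. If $\pi_1,\dots,\pi_4$ are the embeddings of the copies, then
\[
\pi_1t=\pi_2t,\qquad \pi_2s=\pi_3s,\qquad \pi_3t=\pi_4t .
\]
Let $f^*\in T_{\Delta^*}$ act as $f$ on each copy, and put $\Gamma=\pi_1s[a]\cup\pi_4s[a]$. Every link of $\Delta^*$ lies in one copy, together with the bases of its two keys. The set $\Gamma$ meets the first and fourth copies in their versions of $s[a]$, and the other two in their versions of $s[a']$. So $\Gamma$ is closed, and it consists of two copies of $a$ glued along $a'$, with no further links.

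The only distinct elements of $\Gamma$ identified by $f^*$ are $\pi_1s(i)$ and $\pi_4s(i)$ for $i\notin a'$. The former belongs only to the first copy and the latter only to the fourth. An element interacting with both must therefore lie in the intersection of these copies, which is $\pi_1s[a']\of\Gamma$. Thus $f^*$ is safe for $(\Gamma,\Delta^*)$.

By our observation, there are lifts $s_1,s_2$ of $f\circ s$ that coincide on $a'$ and decide some statement $\xi\in\dot y$ oppositely. They define a homomorphism on $\Gamma$, and (A) extends it to a lift $g$ of $f^*$ with $g\pi_1s=s_1$ and $g\pi_4s=s_2$. By \eqref{E.lift}, we may lift $g$ further so that each of the five nodes
\[
g\pi_1s,\qquad g\pi_1t=g\pi_2t,\qquad g\pi_2s=g\pi_3s,\qquad g\pi_3t=g\pi_4t,\qquad g\pi_4s
\]
decides $\xi\in\dot y$. The first and last decide it oppositely, and so two consecutive nodes do. Hence for some $j$, the lift $g\pi_j$ of $f$ makes $s$ and $t$ disagree. Treating the finitely many pairs in turn proves density.

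Finally, let $\delta$ be good for $D$ and above the level of $r$. Applying goodness to the disjoint union of two copies of $a$, we see that any two distinct nodes above $r$ on level $\delta$ disagree. So the generic node on level $\delta$ is the only one above $r$ that forces no false statement of the form $\xi\in\dot y$ or $\xi\notin\dot y$. There are unboundedly many such $\delta$ by lemma~\ref{L.good}, and therefore $b\in N[y]$.
\end{proof}

\section{Choiceless models with prescribed grounds}\label{S.models}

\subsection{The model}

Let $I$ be the following algebra. It has one control $c_e$ for each vertex $e$. For adjacent $e,e'$ and nonempty $\nu\in\omega^{<\omega}$, it has a key $u(e,e',\nu)$ of type $(e,e',|\nu|)$. The parent of this key is obtained by deleting the last entry of $\nu$, and is $c_e$ if $|\nu|=1$. The key is linked only to $u(e',e,\nu)$, and we call these two keys a \emph{pair}.

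Finite subsets of $I$ generate finite subalgebras. A subalgebra is \emph{full} if it contains all the controls, in which case its keys form a union of pairs. Thus a finite full subalgebra amounts to a finite subtree of $\omega^{<\omega}$ for each edge, and automorphisms of these copies of $\omega^{<\omega}$ induce automorphisms of $I$.

Let $\Q$ be the union of the trees $T_a$ for finite full subalgebras $a\of I$, where $p'\leq p$ if the domain of $p'$ includes the domain $a$ of $p$ and $p'\res a$ lifts $p$. The one-to-one conditions are dense. We can also add to the domain of a condition any pair whose parents are already there. To do so, choose a value with the correct parent for one key of the pair, and let the product determine the other. Such a value exists by (A), applied to the key and its ancestors and lifting from level $0$.

Let $\Omega$ be either empty or $\{2,3,\dots\}$, and force over $L$ with the product of $\Q$ and the finite-support product of the $\Sa_k$ for $k\in\Omega$. The generic consists of distinct branches $b=\langle b_i\mid i\in I\rangle$ and reals $z=\langle z_k\mid k\in\Omega\rangle$. By (A), each $(b\res a,z\res K)$, for a finite subalgebra $a$ and finite $K$, is generic for $T_a\times\Sa_K$. With parents and links computed level by level, $B=\{b_i\mid i\in I\}$ is an algebra isomorphic to $I$. Let $Z_k$ be the set of reals in $L[z_k]$ that are $L$-generic for $\Sa_k$. Our model is
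\[
V=L\bigl(B,\langle Z_k\mid k\in\Omega\rangle\bigr).
\]
For a subalgebra $J\of I$ and a set $K\of\Omega$, we write
\[
B_J=\{b_i\mid i\in J\},\qquad V(J,K)=L\bigl(B_J,\langle Z_k\mid k\in K\rangle\bigr).
\]

There are two ways to change the generic without changing $L[b,z]$, $B$ or the $Z_k$. We may compose $b$ with a constructible automorphism of $I$. We may also replace finitely many $z_k$ by other elements of $Z_k$. The result is still generic by the product lemma, since every element of $Z_k$ generates $L[z_k]$.

Suppose that $a$ is a finite full subalgebra and $K_0\of\Omega$ is finite. A set or a statement is \emph{supported} by $(a,K_0)$ if it is definable or expressible in $L[b,z]$ using only $B$, $\langle Z_k\mid k\in\Omega\rangle$, $b\res a$, $z\res K_0$ and constructible parameters. Every element of $V$ has a support.

\begin{lemma}\label{L.support}
A true statement supported by $(a,K_0)$ is forced by a condition in the generic whose two parts have domains $a$ and $K_0$. Consequently, every set of ordinals supported by $(a,K_0)$ belongs to $L[b\res a,z\res K_0]$.
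\end{lemma}

\begin{proof}
Let $(p,q)$ in the generic force the statement $\psi$, where $p$ is one-to-one and the domains include $a$ and $K_0$. Suppose that some $(p',q')\leq(p\res a,q\res K_0)$ forces $\neg\psi$. After applying an automorphism of $I$ fixing $a$, we may assume that the domains of $p$ and $p'$ meet exactly in $a$. By (A), we can lift $p$ to the level of $p'$ so that it agrees with $p'$ on $a$. The union is then a common extension $p''$. Strengthening further, we may assume that $q$ and $q'$ have the same domain and agree on $K_0$.

Take a generic containing $(p'',q')$. For each $k\notin K_0$ in the domain of $q$, move its $k$th real by the canonical homeomorphism from $[q'_k]$ onto $[q_k]$. We obtain a generic containing $(p'',q)$, with the same extension and the same values for all the parameters. This is a contradiction, so $(p\res a,q\res K_0)$ forces $\psi$. The consequence follows from the definability of forcing.
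\end{proof}

\begin{lemma}\label{L.points}
The model $V$ has the following properties.
\begin{enumerate}
\item Every set of ordinals is equiconstructible with some $(b\res a,z\res K)$, where $a$ is a finite subalgebra and $K$ is finite.
\item $B$ is the set of all branches.
\item For $k\in\Omega$, the set $Z_k$ consists of all the reals that are $L$-generic for $\Sa_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from lemma~\ref{L.support} and theorem~\ref{T.degrees}, since a branch is coded by a set of ordinals. For the third, let $w\in V$ be $L$-generic for $\Sa_k$, and write $L[w]=L[b\res a,z\res K]$. Since $L[b\res a]$ has no new reals, there is some $l\in K$. Then $z_l$ is a nonconstructible real of $L[w]$, so $L[w]=L[z_l]$ by lemma~\ref{L.minimal}. Now $l=k$ by \eqref{E.tags}.
\end{proof}

\subsection{The inner models}

In the absence of choice, an inner model need not be determined by its sets of ordinals. We show next that the inner models of $V$ are so determined.

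\begin{theorem}\label{T.inner}
Let $W\of V$ be an inner model of ZF, and put $J=\{i\mid b_i\in W\}$ and $K=\{k\mid z_k\in W\}$. Then $J$ is a subalgebra of $I$, and $W=V(J,K)$.
\end{theorem}

\begin{proof}
Parents and products of branches are computed from the constructible system, so $J$ is a subalgebra. By lemma~\ref{L.points}, the objects $B_J$, $K$ and $\langle Z_k\mid k\in K\rangle$ are definable in $W$. Hence $N=V(J,K)$ is contained in $W$. By the same lemma, $N$ contains every set of ordinals of $W$.

Suppose that $y\in W\setminus N$ has least rank, so that $y\of N$. Let $(a,K_0)$ support $y$, $B_J$ and $K$. Define a \emph{tuple} to be a pair $(x,v)$ as follows.
\begin{itemize}
\item $x$ is a one-to-one homomorphism into $B_J$ from a finite subalgebra $a'\of I$ with $a'\cap a=J\cap a$, and $x$ agrees with $b$ on $J\cap a$.
\item $v\in\prod_{k\in K'}Z_k$ for some finite $K'$ with $K\cap K_0\of K'\of K$, and $v$ agrees with $z$ on $K\cap K_0$.
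\end{itemize}
The set $X$ of tuples belongs to $N$ and is supported by $(a,K_0)$. Any finitely many elements of $B_J\cup\bigcup_{k\in K}Z_k$ belong to $L[x,v]$ for some tuple $(x,v)$. By the definition of $N$, there is therefore a surjection $\Psi:\Ord\times X\to N$ definable in $N$ from $B_J$, $\langle Z_k\mid k\in K\rangle$ and $X$. Choose $\theta$ such that $y\of\Psi[\theta\times X]$, and let
\[
y'=\{(\xi,x,v)\in\theta\times X\mid\Psi(\xi,x,v)\in y\}.
\]
Then $y'\in W$, and $y'$ is supported by $(a,K_0)$. It suffices to prove that $y'\in N$.

Every tuple $(x,v)$, with domains $a'$ and $K'$, is the restriction of a changed generic that agrees with $(b,z)$ on $a$ and $K_0$. For $v$ this is immediate. As for $x$, it corresponds to a one-to-one homomorphism $a'\to J$ fixing $J\cap a$. This map sends keys outside $a$ to keys outside $a$. Being an isomorphism onto a subalgebra, it sends keys from different pairs to keys from different pairs. Together with the identity on $a$, it thus induces an isomorphism of finite subtrees of $\omega^{<\omega}$ for each edge. These extend to a constructible automorphism of $I$ fixing $a$, as required.

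A \emph{neighborhood} is a condition $(p,q)\in T_{a'}\times\Sa_{K'}$, for some finite subalgebra $a'$ and finite $K'$. A tuple lies in this neighborhood if it has domains $a'$ and $K'$, the branches of $x$ pass through $p$, and $v_k\in[q_k]$ for all $k\in K'$. We claim that if $(\xi,x,v)\in y'$, then $(x,v)$ lies in a neighborhood all of whose tuples $(x',v')$ satisfy $(\xi,x',v')\in y'$.

To see this, pass to the changed generic associated with $(x,v)$, and let $\hat a$ be the subalgebra generated by $a\cup a'$. The statement $(\xi,x,v)\in y'$ is now supported by $(\hat a,K_0\cup K')$. By lemma~\ref{L.support}, it is forced by a condition $(\hat p,\hat q)$ of that generic with these domains. Consider the neighborhood $(\hat p\res a',\hat q\res K')$. If $(x',v')$ lies in it, then the changed generic associated with $(x',v')$ also contains $(\hat p,\hat q)$, because a homomorphism on $\hat a$ is determined by its values on $a\cup a'$. Both generics give $y'$ the same value. So $(\xi,x',v')\in y'$, proving the claim.

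Now let $Y$ be the set of pairs $(\xi,U)$ such that $\xi<\theta$, $U$ is a neighborhood, and $(\xi,x,v)\in y'$ for every tuple $(x,v)$ in $U$. The set $Y$ belongs to $W$ and is a subset of a constructible set. It is therefore coded by a set of ordinals of $W$, and so $Y\in N$. By the claim, $(\xi,x,v)\in y'$ if and only if the tuple $(x,v)$ lies in some $U$ with $(\xi,U)\in Y$. Hence $y'\in N$, and so $y\in N$, a contradiction.
\end{proof}

\subsection{The grounds}

A set $F$ of vertices is \emph{independent} if no two of its members are adjacent. Let $I_F$ be the subalgebra of those elements of $I$ whose base is not $c_e$ for any $e\in F$. For independent $F$ and finite $R\of\Omega$, put
\[
V_{F,R}=V(I_F,\Omega\setminus R).
\]
In particular, $V_{\emptyset,\emptyset}=V$.

\begin{theorem}\label{T.grounds}
The grounds of $V$ are exactly the models $V_{F,R}$, for independent $F\of E$ and finite $R\of\Omega$. Moreover:
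\begin{enumerate}
\item In $V_{F,R}$, the set $F$ consists of the vertices $e$ for which there is no branch of type $e$, and $R$ consists of the $k\in\Omega$ for which no real is $L$-generic for $\Sa_k$.
\item $V_{F',R'}$ is a ground of $V_{F,R}$ if and only if $F\of F'$ and $R\of R'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $V=W[H]$. By theorem~\ref{T.inner}, we have $W=V(J,K)$, with $J$ and $K$ as defined there. Let $(a,K_0)$ support $H$, $B_J$ and $K$. Every element of $V$ is the value under $H$ of a name in $V(J,K)$. It therefore has a support $(a',K')$ in which $a'$ is generated by $a$ and finitely many elements of $J$, and $K'\of K_0\cup K$.

Apply this to $z_k$. By lemma~\ref{L.support} and mutual genericity, we get $k\in K_0\cup K$, and so $R=\Omega\setminus K$ is finite. Next apply it to $b_i$. By lemma~\ref{L.support} and theorem~\ref{T.degrees}(2), we get $i\in a'$ for some such $a'$. So every pair either is contained in $a$ or meets $J$. If some pair missed $J$, then so would the infinitely many pairs of its children, and these cannot all be contained in $a$. Thus $J$ meets every pair.

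Let $F=\{e\mid c_e\notin J\}$. Since $J$ is closed under parents, $J\of I_F$. If $e,e'\in F$ were adjacent, then $J$ would miss every pair belonging to that edge, so $F$ is independent. Finally, suppose that a key $u$ has its base $c$ in $J$, and let $v$ be the key linked to $u$. Either $u\in J$ or $v\in J$, and in the latter case $u=v*c\in J$ as well. Hence $J=I_F$ and $W=V_{F,R}$.

For the converse, fix a vertex $e$. A homomorphism from a finite full subalgebra $a$ into $M_\alpha$ is determined by its restriction to $a\cap I_{\{e\}}$ and its value at $c_e$. Moreover, these two parts can be chosen independently, since each remaining element of $a$ is uniquely of the form $u*c_e$ with $u\in a\cap I_{\{e\}}$, and $M_\alpha$ is an algebra. So $\Q$ is isomorphic to a dense subset of the product of the forcing adding $b\res I_{\{e\}}$ and the tree $T_{\{c_e\}}$. It follows that $b_{c_e}$ is generic for this tree over $L[b\res I_{\{e\}},z]$, and hence over $V_{F,R}$ whenever $e\in F$. Similarly, $z_k$ is generic for $\Sa_k^L$ over $V_{F,R}$ whenever $k\in R$. Both forcing notions are atomless, so these objects do not belong to $V_{F,R}$. With lemma~\ref{L.points}, this proves statement 1, and with it the forward implication of statement 2.

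Suppose that $e\notin F$ and that $F\cup\{e\}$ is independent. Each key of $I_F$ with base $c_e$ is linked to a key of $I_{F\cup\{e\}}$, since no neighbor of $e$ is in $F$. So $B_{I_F}$ is generated by $B_{I_{F\cup\{e\}}}$ and $b_{c_e}$, and
\[
V_{F,R}=V_{F\cup\{e\},R}[b_{c_e}].
\]
Likewise, $V_{F,R}=V_{F,R\cup\{k\}}[z_k]$ for $k\in\Omega\setminus R$. Composing finitely many such steps proves the rest of statement 2, and shows that every $V_{F,R}$ is a ground of $V$.
\end{proof}

\begin{corollary}\label{C.bedrock}
If ZF is consistent, then for every finite graph there is a model of ZF whose grounds, under inclusion, are isomorphic to the independent sets of the graph under reverse inclusion. In particular, for each $n\geq2$ there is a model of ZF with exactly $n+1$ grounds, of which $n$ are bedrocks.
\end{corollary}

\begin{proof}
Take $\Omega=\emptyset$ in theorem~\ref{T.grounds}. For the second claim, use the complete graph on $n$ vertices.
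\end{proof}

\section{The modal validities}\label{S.modal}

Let us now choose the graph so that its independent sets simulate a tree. The size of $R$, taken modulo a given number, will serve as a dial in the sense of~\cite{HLin}.

\begin{theorem}\label{T.S4}
Assume that ZF is consistent. Then the modal logic of grounds in ZF is exactly S4. Indeed, there is a single model of ZF, in which choice is forceable, whose validities are exactly S4.
\end{theorem}

\begin{proof}
By theorem~\ref{T.lower}, we need only prove the upper bound. For a natural number $n$, let the vertices of $E_n$ be the nonempty sequences of length at most $n$ with entries below $n$. Two vertices are adjacent if neither extends the other, so the independent sets are the chains. For a chain $F$, let $s_F$ be its longest member, or the empty sequence if $F=\emptyset$. Let $V$ be the model built from $E_n$ with $\Omega=\{2,3,\dots\}$.

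Suppose that $P$ is a preorder with at most $n$ elements and with a node $w_0$ below all the others. We shall label $V$ by $P$, giving $V$ itself the label $w_0$. Recall that a \emph{cluster} of $P$ is a maximal set of mutually accessible nodes. Assign a cluster $C(s)$ to each sequence $s$ by recursion, starting with the cluster of $w_0$ at the empty sequence. If the clusters strictly above $C(s)$ are $C_0,\dots,C_{m-1}$ in some fixed order, with $m>0$, let $C(s^\frown i)=C_{i\bmod m}$. If there are none, let $C(s^\frown i)=C(s)$. When $C(s)$ is not maximal, every step along $s$ has been strict, and so $s$ has length less than $n$. In this case, every cluster strictly above $C(s)$ is $C(s^\frown i)$ for some vertex $s^\frown i$ of $E_n$.

Number the elements of each cluster from $0$, giving $w_0$ the number $0$. Let $\lambda(V_{F,R})$ be the element of $C(s_F)$ whose number is $|R|$ modulo the size of that cluster. By theorem~\ref{T.grounds}, this defines $\lambda$ on all the grounds of $V$, and $\lambda(V)=w_0$. The system of trees is definable in $L$ from $n$. So by statement 1 of that theorem, each condition $\lambda(W)=w$ is expressed by a sentence.

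Passing to a further ground can only extend $s_F$, so the label moves upward in $P$. Conversely, suppose that $w\geq\lambda(V_{F,R})$. If $w$ lies in a strictly higher cluster, add to $F$ a vertex $s_F{}^\frown i$ to which that cluster is assigned; the result is still a chain. In either case, enlarge $R$ so that its size has the required residue. By theorem~\ref{T.grounds}, we arrive at a ground of $V_{F,R}$ with label $w$. Thus $\lambda$ is a labeling.

Every assertion outside S4 fails at the root of a Kripke model on some finite rooted preorder~\cite{BRV}. By lemma~\ref{L.label}, it is not valid at $V$ once $n$ is large enough. This proves the first claim.

To obtain a single model, start with a countable model of $\ZFC+V{=}L+\neg\mathrm{Con}(\ZFC)$, which exists by the second incompleteness theorem. Let $n$ be its least code for a proof of a contradiction in ZFC. This number is nonstandard, and it has the same parameter-free definition in every forcing extension and in all their inner models. Carry out the construction with $E_n$, which is a finite graph from the point of view of this model. Choice is forceable over the resulting $V$, since $V$ has the form $L(X)$. Its grounds are therefore uniformly definable, and theorem~\ref{T.grounds} applies to all of them. Every standard finite rooted preorder has size less than $n$, so the argument above labels this one model by all such preorders. Its validities are exactly S4.
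\end{proof}

The theorem also has a syntactic reading. The assertion that choice is forceable passes to grounds and makes the modal operators first-order expressible. A modal assertion belongs to S4 if and only if all its substitution instances are provable from ZF together with this assertion. Thus the loss of every principle beyond S4 already occurs in the setting where geology can be conducted entirely within the language of set theory.

Our argument refutes each non-theorem of S4 over any countable transitive model of $\ZFC+V{=}L$, but the single model refuting all of them is $\omega$-nonstandard. We do not know whether it can be taken to be transitive. We also leave open the full characterization of the finite partial orders that occur as the grounds of a model of ZF, of which corollary~\ref{C.bedrock} gives one large class.

\end{document}
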